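\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\disc}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dyad}{\mathcal{D}}
\newcommand{\exc}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{conditionC}{Condition C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

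\begin{document}

\title[Boundary touching loops of the FK Ising model]
{A short proof of the conformal invariance of boundary touching FK Ising loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of a theorem of Kemppainen and Smirnov:
the boundary touching loops of the critical FK Ising model converge to those of
CLE$(16/3)$. The proof covers every sequence of domains converging in the
Carath\'eodory sense. It uses only the usual observable with two marked points,
crossing estimates, and the regularity theory of a single random curve.
A first moment inequality shows that finitely many branches of the exploration
tree trace all large loops, up to a small error. Two martingales then identify
the joint law of these branches.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model informally}

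The \emph{critical FK Ising model} declares each edge of a finite piece of the
square lattice open or closed. A configuration has weight $\sqrt2$ for each open
edge and weight $2$ for each cluster. The boundaries of the clusters are disjoint
loops, and in terms of them the probability of a configuration is proportional to
$(\sqrt2)^{\#\text{loops}}$. By self-duality, wired boundary conditions on a
lattice and free boundary conditions on its dual produce the same loops. We study
the loops that touch the boundary.

Under \emph{Dobrushin boundary conditions}, wired on one arc and free on the
other, there is a distinguished interface, which is well understood
\cite{Smi,CDHKS}. A partly traced loop creates such boundary conditions, so a loop
is under control once it has started. It remains to understand how one loop
succeeds another, and to show that no large loop is overlooked.

\subsection{The exploration tree and the main result}

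Fix a root on the boundary. The \emph{branch} towards another boundary point
follows the loop through the root until that loop comes back to the
counterclockwise arc from the root to the target. It then switches to the next
loop along the arc, and continues in the same way. The branches towards all
targets form the \emph{exploration tree}. Its continuum counterpart is the
SLE$(\kappa,\kappa-6)$ tree, from which Sheffield \cite{She} constructed the
conformal loop ensemble CLE$(\kappa)$. Throughout the article $\kappa=16/3$.
Precise definitions are given in Section~\ref{sec:setup}.

\begin{theorem}[Kemppainen and Smirnov {\cite[Theorem 1.1]{KS1}}]\label{thm:main}
Let $\Omega_n$ be admissible domains of mesh $\delta_n\to0$ which converge to a
simply connected domain $\Omega\neq\C$ in the Carath\'eodory sense with respect to
$w_0\in\Omega$. Let $\phi_n$ map $\Omega_n$ conformally onto $\disc$, with
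$\phi_n(w_0)=0$. Let $\Theta_n$ be the image under $\phi_n$ of the collection of
boundary touching loops of the critical FK Ising model in $\Omega_n$.

Then $\Theta_n$ converges weakly to the collection $\Theta$ of boundary touching
loops of \textup{CLE}$(16/3)$, that is, to the image of the
\textup{SLE}$(\kappa,\kappa-6)$ tree under the tree-to-loops map. The limit law
does not depend on $\Omega$, $\Omega_n$, $\delta_n$, $w_0$ or $\phi_n$, and it is
invariant under all conformal automorphisms of $\disc$.
\end{theorem}

\subsection{Previous results and the present approach}

Kemppainen and Smirnov prove Theorem~\ref{thm:main} in \cite{KS1} for smooth,
well approximated domains, and refer to their sequel \cite{KS2} for the general
case. They construct a new observable by fusing two of four marked points, and
they develop a regularity theory for whole trees and loop collections. Benoist and
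Hongler \cite[Appendix]{BH} observed that a branch can be identified from the
Dobrushin case alone, since it spends no time on the boundary. They recover the
loops by iterating explorations in the domains that have been cut out. Garban and
Wu \cite{GW} gave a detailed proof along these lines for one branch, by cutting it
into excursions at suitable stopping times. For other cluster weights, the recent
preprint \cite{OAI} states the convergence of Dobrushin interfaces and of
whole-plane loop collections. We do not use it.

We borrow several ideas. The approximation by finitely many branches and the
crossing condition for a branch come from \cite{KS1}. The reduction to Dobrushin
boundary conditions comes from \cite{BH,GW}. The use of Lemma~\ref{lem:rightmost},
due to Miller and Sheffield, to control the force point comes from \cite{GW}.
Martingales are read off from the expansion of an observable as in \cite{CDHKS}.
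The proof becomes short for three reasons.
\begin{enumerate}
\item One first moment inequality, obtained by moving the root to each boundary
point in turn, replaces the regularity theory of trees and loops
(Proposition~\ref{prop:thin}).
\item The times at which branches separate converge for a soft reason
(Lemma~\ref{lem:separation}). This gives both the branching structure and the
decomposition of a branch into parts of loops.
\item The usual observable remains a martingale conditionally on earlier branches.
The joint law is therefore identified at once, with no iteration in subdomains,
and the passage between loops is handled by dominated convergence
(Theorem~\ref{thm:tree}).
\end{enumerate}
Apart from standard facts on the random cluster model, conformal maps, stochastic
calculus and SLE, we quote three results: the crossing estimate of \cite{CDH}, the
precompactness theorem of \cite{KS0} for a single curve, and the convergence of
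the observable from \cite{Smi}. They are stated as Theorems~\ref{thm:rsw},
\ref{thm:ks} and~\ref{thm:obs}. No result of \cite{KS1,KS2,BH,GW} is used.

\subsection{Organization of the article}

Section~\ref{sec:setup} contains the definitions. Section~\ref{sec:apriori} gives
the a priori bounds and extracts limits of branches. In
Section~\ref{sec:observable} we obtain two martingales, and in
Section~\ref{sec:characterization} we use them to identify the limit.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Two deterministic
lemmas are proved in the appendices.

\section{The setup and the objects in the main result}\label{sec:setup}

\subsection{Domains, loops and contacts}

Call the vertices of a square lattice of mesh $\delta$ \emph{white} and those of
its dual \emph{black}. The loops are drawn on the square--octagon lattice, which
has an octagon for each white or black vertex and a small square for each pair of
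dual edges. A side shared by two octagons is a \emph{corner}. Every corner lies on
exactly one loop, and loops are oriented with white on their right.

A domain is \emph{admissible} if it is bounded by a simple loop of this lattice
with black octagons on its inner side. These octagons carry the wired boundary
condition. We work with the equivalent free model $\omega$ on the graph $G$ of
white vertices in the domain. As in \cite{KS1}, $G$ is connected, so that it is
surrounded by a single loop when all its edges are open. The corners of that loop
are the \emph{contacts}, and a loop of $\omega$ is \emph{boundary touching} if it
contains a contact. Such a loop is the outer boundary of a cluster. It therefore
visits its contacts in clockwise order, and the contacts of two loops do not
interlace.

Concerning the maps $\phi_n$, we assume only that $\phi_n^{-1}$ converges locally
uniformly to a conformal map of $\disc$ onto $\Omega$. In Theorem~\ref{thm:main}
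this holds along a subsequence of any subsequence. We often identify objects in
$\Omega_n$ with their images in $\disc$.

We use Beurling's estimate in the following form (see \cite[Chapter 3]{Law}). If
$f$ maps $D$ conformally onto $\disc$, $f(w)=0$ and $E\subset D$ is connected, then
\begin{equation}\label{eq:beurling}
\diam f(E)\le C\,\big(\diam E/\dist(w,\partial D)\big)^{1/2}.
\end{equation}
Join the midpoints of the contacts to $\partial\Omega_n$ by disjoint
\emph{connectors} of length $O(\delta_n)$. The \emph{foot} $x_k\in\partial\disc$
of the contact $k$ is the image of the end of its connector. By
\eqref{eq:beurling}, lattice steps, connectors and gaps between consecutive feet
all have diameter $o(1)$ in $\disc$, uniformly as $n\to\infty$.

\begin{remark}
Connectedness of $G$ is not a restriction. Its components carry independent models
and are separated by crosscuts of length $O(\delta_n)$. By \eqref{eq:beurling},
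all but one of them have diameter $o(1)$ in $\disc$ and can be ignored.
\end{remark}

The distance between two curves is the infimum of the uniform distance over
increasing reparametrizations. This makes the curves into a complete separable
metric space. Loops are treated in the same way, with a circle as the parameter
space. Collections of curves or loops are closed sets, compared in the Hausdorff
distance $\de_H$.

\subsection{The discrete exploration tree}

Choose a contact as the root and number the contacts $0,1,2,\dots$
counterclockwise from it. Fix a target contact $b>0$. The \emph{branch} $\gamma^b$
begins with the connector of $0$ and follows the loop through $0$ until it arrives
at a contact $k\le b$.
\begin{itemize}
\item If $k=b$, it leaves through the connector of $b$ and stops.
\item If $k<b$, it \emph{switches}. The contacts $k$ and $k+1$ then lie on
different loops and meet at the small square of a closed edge. The branch passes
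along a side of this square to the end of the contact $k+1$. It follows the loop
of $k+1$ until it again arrives at a contact that is at most $b$, and the rule is
repeated.
\end{itemize}
Equivalently, let $\omega^b$ be obtained from $\omega$ by opening all edges along
the boundary between $0$ and $b$. Then $\gamma^b$ is the part from $0$ to $b$ of a
loop of $\omega^b$. In particular it is a simple curve. The switches cut
$\gamma^b$ into \emph{pieces}, each of which follows one loop of $\omega$.

For $c<b$, the branches $\gamma^c$ and $\gamma^b$ coincide until they first arrive
at a contact in $[c,b]$. We say that they \emph{separate} at that moment. We
reveal the state of an edge in $\omega$ when the branch first reaches its small
square.

\begin{lemma}\label{lem:discrete}
\begin{enumerate}
\item[(a)] Each piece of $\gamma^b$ follows a loop from its smallest contact to
its largest contact in $[0,b]$. Every loop with contacts both in $[0,b]$ and
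beyond $b$ contributes a piece.
\item[(b)] Given the edges revealed up to some step, the rest of the current loop
is a Dobrushin interface in the unexplored graph. It runs from the tip to the
smallest contact of the loop.
\item[(c)] After $\gamma^b$ has separated from $\gamma^c$, where $c<b$, its
conditional law does not change if we also condition on all branches with targets
in $(0,c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a loop is entered at its smallest contact $i$. It visits its other
contacts in decreasing order, so it is left at its largest contact $k\le b$. Any
other loop with a contact in $[i,k]$ has all its contacts in $(i,k)$. By
induction, $k+1$ is the smallest contact of the next loop, and the intervals
$[i,k]$ partition $[0,b]$. This proves (a).

At a switch, the piece just traced and the connectors of $i$ and $k$ cut the
domain in two. No other loop crosses this cut, and the rest of the current loop
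lies on the side away from $b$. The weight $(\sqrt2)^{\#\text{loops}}$ therefore
factorizes. The two sides are conditionally independent, and the side containing
$b$ carries the free model. Now (b) is the usual domain Markov property of that
model. For (c), observe that a branch with a smaller target which has separated
from $\gamma^b$ stays behind the cut made at the separation.
\end{proof}

\subsection{The continuum tree and its loops}\label{ssec:continuum}

Let $\dyad$ be the set of points $\exp(2\pi i j/2^m)$ other than $1$, ordered
counterclockwise from $1$. Let $X/\sqrt\kappa$ be a Bessel process of dimension
$3/2$ started from $0$, and put
\begin{equation}\label{eq:sle}
V_t=\int_0^t\frac{2\,\de u}{X_u},\qquad U_t=V_t-X_t .
\end{equation}
The Loewner chain driven by $U$ is SLE$(\kappa,\kappa-6)$ in $\half$ from $0$ to
$\infty$, with force point at $0+$. It is generated by a curve \cite{MS1}. The
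process is defined in other domains by conformal mapping.

The \emph{SLE$(\kappa,\kappa-6)$ tree} \cite{She} is a family
$(\gamma^b)_{b\in\dyad}$ of such curves in $\disc$, from $1$ to $b$, with the
following joint law. Let $b_1<\dots<b_j$. Given
$\gamma^{b_1},\dots,\gamma^{b_{j-1}}$, the curve $\gamma^{b_j}$ follows
$\gamma^{b_{j-1}}$ until it hits the arc $[b_{j-1},b_j]$. It then continues as an
SLE$(\kappa,\kappa-6)$ towards $b_j$ in the remaining domain, with the force point
next to the tip.

An \emph{excursion} of $\gamma^b$ is its restriction to the closure of a component
of $\{t:X_t>0\}$. An excursion that starts at a point $x$ is an initial part of an
excursion of $\gamma^c$, for every $c\in\dyad$ between $x$ and $b$. As
$c\downarrow x$ these excursions increase to a loop; the existence of the limit
also follows from Section~\ref{sec:proof}. This is the \emph{tree-to-loops map},
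and the resulting loops are the boundary touching loops of CLE$(\kappa)$, see
\cite{She} and \cite[Sections 6 and 7]{MSW}. The closed collection $\Theta$
consists of these loops and of the one-point loops on $\partial\disc$.

\section{A priori bounds for branches and loops}\label{sec:apriori}

\subsection{The crossing property}

\begin{theorem}[{\cite[Theorem 1.1]{CDH}}]\label{thm:rsw}
For every $L$ there is $p_0>0$ with the following property. If the discrete
extremal length between two opposite sides of a discrete topological rectangle is
at most $L$, then under any boundary conditions these sides are joined by an open
path with probability at least $p_0$.
\end{theorem}

By duality the same holds for dual-open paths. Discrete and continuous extremal
lengths are uniformly comparable \cite[Proposition 6.2]{Che}. Looking for
dual-open crossings in the preimages of concentric half-annuli, we obtain
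constants $K\geq 1$ and $\Delta>0$ such that, for $0<r<R<1$, all large $n$ and all
$x\in\partial\disc$,
\begin{equation}\label{eq:arm}
\P\big(\text{an open path joins $B(x,r)$ to $\partial B(x,R)$}\big)
\le K(r/R)^\Delta .
\end{equation}

Consider a family of random simple curves, each joining two boundary points of a
simply connected domain. At a stopping time, remove the past of the curve from the
domain. A subset of this slit domain is \emph{avoidable} if it does not separate
the tip from the target.

\begin{conditionC}
There are $L$ and $p_0>0$ such that the following holds at every stopping time.
Let $Q$ be an avoidable quadrilateral with two opposite sides on the boundary of
the slit domain, and with extremal distance at least $L$ between its other two
sides. Then the conditional probability that the curve crosses between those other
two sides is at most $1-p_0$.
\end{conditionC}

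\begin{theorem}[{\cite[Theorem 1.5, Corollary 1.7, Section 2]{KS0}}]\label{thm:ks}
Assume Condition~C.
\begin{enumerate}
\item[(a)] There are $K,\Delta>0$ such that the following holds in any conformal
image and at any stopping time. If the circle $|z-x|=r$ meets the boundary of the
slit domain, then the conditional probability that the curve crosses the annulus
$r<|z-x|<R$ inside an avoidable component is at most $K(r/R)^\Delta$.
\item[(b)] Map the curves to $(\half,0,\infty)$ and parametrize them by capacity.
They are tight as curves on the Riemann sphere. The parametrized curves and their
driving functions are tight for locally uniform convergence. Almost surely, a
limit curve is driven by the limit driving function, its capacity is strictly
increasing, it reaches its target only at the end, and its tip always lies on the
boundary of the complementary component containing the target.
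\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:condition}
The branches satisfy Condition~C, uniformly in the domain, the root and the
target. The bound holds conditionally on all revealed edges.
\end{lemma}

\begin{proof}
The tip and the target divide the boundary of the slit domain into a right arc and
a left arc. Since $Q$ is avoidable, its two boundary sides lie on the same arc.
The branch is an interface of $\omega^b$. It keeps every open path attached to the
right arc on its right, and every dual-open path attached to the left arc on its
left. Hence it cannot cross $Q$ if the two boundary sides are joined in $Q$ by an
open path, in the case of the right arc, or by a dual-open path, in the case of
the left arc.

The unrevealed edges form an FK Ising model with some boundary conditions, and the
extremal distance between the two boundary sides of $Q$ is at most $1/L$. So the
blocking path exists with probability at least $p_0$ by Theorem~\ref{thm:rsw}.
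The passage from $Q$ to a lattice rectangle is the same as in
\cite[Section 2]{CDHKS}. Quadrilaterals below the lattice scale cannot be crossed,
because the branch keeps a distance of order $\delta$ from the boundary, and for
the others the two extremal lengths are comparable.
\end{proof}

Theorem~\ref{thm:ks}(a) thus applies also to the conditional laws of a branch
given the revealed edges. We take the same $K$ and $\Delta$ there as in
\eqref{eq:arm}.

\subsection{Large loops and thin links}

Let $N_n(\eps)$ be the number of loops in $\Theta_n$ of diameter greater
than~$\eps$.

\begin{lemma}\label{lem:count}
For every $\eps\in(0,1)$ we have $\limsup_n\E N_n(\eps)<\infty$.
\end{lemma}

\begin{proof}
Choose $r$ so that the bound \eqref{eq:arm} with $R=\eps/4$ is at most $1/2$.
Cover $\partial\disc$ by finitely many discs $B(x,r/2)$ centred on it. For large
$n$, each loop counted by $N_n(\eps)$ is the outer boundary of a cluster joining
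$B(x,r)$ to $\partial B(x,R)$, for one of these $x$. Reveal the clusters meeting
$B(x,r)$ one at a time. What remains at each stage is a free model on a subgraph
of $G$, which is stochastically dominated by the free model on $G$. So there are
at least $l$ such clusters with probability at most $2^{-l}$.
\end{proof}

The \emph{link} $\alpha_k$ is the part of the loop through the contact $k$ that
runs from $k$ to the next contact $k'$ on that loop. It is \emph{$\eps$-large} if
it leaves $B(x_k,\eps)$. It is \emph{$(\eps,r)$-thin} if it is $\eps$-large and
$|x_{k'}-x_k|\le r$. The next estimate is all that we need to pass from branches
to loops.

\begin{proposition}\label{prop:thin}
For $0<2r<\eps<1$,
\[
\limsup_{n\to\infty}\P\big(\text{some link is $(\eps,r)$-thin}\big)
\le C(\eps)\,r^\Delta .
\]
\end{proposition}

\begin{proof}
Fix a contact $k$. Take $k$ as the root, and as the target take the contact whose
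foot is nearest to $-x_k$. This branch begins with $\alpha_k$. Stop it when it
first leaves $B(x_k,\eps)$. At that time we know whether $\alpha_k$ is large. Both
the tip and the target lie on the boundary of the connected set
$\disc\setminus\overline{B(x_k,\eps)}$, which the branch has not yet entered.
Hence every component of the annulus $2r<|z-x_k|<\eps$ is avoidable. For large $n$
a thin link has to cross this annulus again, so Theorem~\ref{thm:ks}(a) gives
\[
\P(\alpha_k\text{ is $(\eps,r)$-thin})
\le K(2r/\eps)^\Delta\;\P(\alpha_k\text{ is $\eps$-large}).
\]
Let $T_n(r)$ be the number of thin links and $\Lambda_n$ the number of large ones.
Summing over $k$,
\begin{equation}\label{eq:firstmoment}
\E T_n(r)\le K(2r/\eps)^\Delta\;\E\Lambda_n .
\end{equation}

The same inequality bounds $\E\Lambda_n$. Choose $r_0$ with
$K(2r_0/\eps)^\Delta=1/2$. The links of one loop subtend disjoint arcs of the
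circle, so at most $2\pi/r_0$ of them have their feet more than $r_0$ apart. For
large $n$ there are no such links unless the loop has diameter greater than
$r_0/2$. Therefore
\[
\E\Lambda_n\le \E T_n(r_0)+\frac{2\pi}{r_0}\,\E N_n(r_0/2)
\le \frac12\,\E\Lambda_n+\frac{2\pi}{r_0}\,\E N_n(r_0/2).
\]
The graph is finite, so $\E\Lambda_n<\infty$ and the first term on the right can
be absorbed. By Lemma~\ref{lem:count}, $\limsup_n\E\Lambda_n<\infty$. Now
\eqref{eq:firstmoment} gives the claim.
\end{proof}

\subsection{Limits of branches as Loewner evolutions}\label{ssec:limits}

From now on the root is the contact whose foot is nearest to $1$. For $b\in\dyad$
we use the same letter for the contact whose foot is nearest to $b$, and we write
$\gamma_n^b$ for the corresponding branch. Send its endpoints to $0$ and $\infty$
by M\"obius maps $\disc\to\half$ which converge as $n\to\infty$, and let $\psi_n$
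be their compositions with $\phi_n$. Denote the image of the branch by $\eta_n$,
its Loewner maps by $g^n_t$ and its driving function by $U^n$. The dependence on
$b$ is suppressed. Each branch is parametrized by its own capacity.

By Theorem~\ref{thm:ks}(b) and Skorokhod's theorem, we may pass to a subsequence
and assume that almost surely, for all $b\in\dyad$, the curves and driving
functions converge in all the senses listed there. Denote the limits by
$\gamma^b$, $\eta$ and $U$, with Loewner maps $g_t$. In the disc,
$\gamma_n^b\to\gamma^b$ uniformly on $[0,\infty]$, because an initial part of
$\gamma^b$ that avoids $b$ has finite capacity.

Theorem~\ref{thm:ks}(a) at time zero shows that $\gamma^b$ almost surely misses
any given point of $\partial\disc\setminus\{1,b\}$. Hence it misses
$\dyad\setminus\{b\}$, and by Fubini's theorem $\eta\cap\R$ has zero length.

For $c<b$ in $\dyad$, let $\tau_n(c,b)$ be the time of the switch at which
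$\gamma_n^b$ separates from $\gamma_n^c$, or $\infty$ if there is no such switch.
Let $\tau(c,b)$ be the first time that $\gamma^b$ hits the arc $[c,b]$.

\begin{lemma}\label{lem:separation}
Almost surely $\tau_n(c,b)\to\tau(c,b)<\infty$, and $\gamma^b[0,\tau(c,b)]$ is an
initial part of $\gamma^c$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(c,b)$, and let $t\in[0,\infty]$ be a limit point of
$\tau_n(c,b)$. Then $\gamma^b[0,t]$ is an initial part of $\gamma^c$. Since
$\gamma^c$ misses $b$, we have $t<\infty$. Since $\gamma^b(t)$ lies on $[c,b]$, we
have $\tau\le t$.

The point $\gamma^b(\tau)$ lies strictly between $c$ and $b$. So $c$ and $b$ are
on the boundaries of different components $D_c$ and $D_b$ of
$\disc\setminus\gamma^b[0,\tau]$. If $t>\tau$, then $\gamma^b[\tau,t]$ meets
$D_b$, because its capacity increases. But it is also a part of $\gamma^c$, so by
Theorem~\ref{thm:ks}(b) it stays in $\overline{D_c}$, which is disjoint from
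$D_b$. Hence $t=\tau$.
\end{proof}

Let $y^n_t\ge0$ be the image in $\R$ of the foot of the smallest contact of the
loop being followed at time $t$. Let $\rho_t=\max(\eta[0,t]\cap\R)$, and put
\[
V^n_t=g^n_t(y^n_t+),\quad X^n_t=V^n_t-U^n_t,\qquad
V_t=g_t(\rho_t+),\quad X_t=V_t-U_t .
\]
Put also $S^n_t=t+\max_{u\le t}|U^n_u|$. The hull of $\eta_n[0,t]$ has diameter
$O(S^n_t)$. Apply \eqref{eq:beurling} in the slit domain, with $w$ away from the
hull. As long as $S^n_t$ is bounded, this gives two uniform estimates:
\begin{equation}\label{eq:step}
\begin{gathered}
\text{one lattice step changes $t$, $U^n_t$ and $V^n_t$ by $o(1)$;}\\
\text{$X^n_t=o(1)$ at a switch.}
\end{gathered}
\end{equation}
For the second, note that at a switch the tip is joined to the new foot by a path
of length $O(\delta_n)$ in the slit domain.

\begin{lemma}\label{lem:force}
Almost surely $V_t=\int_0^t2\,\de u/X_u<\infty$ for all $t$, and $V^n\to V$
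locally uniformly.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:rightmost}. The point $y^n_t$ lies within $o(1)$
of $\eta_n[0,t]$. So for $x>\rho_t$ and large $n$ we have
$V^n_t\le g^n_t(x)$, and $g^n_t(x)\to g_t(x)$. Thus $\limsup_nV^n_t\le V_t$ for
every $t$. On the other hand, $V^n$ obeys the Loewner equation between switches
and jumps upwards at switches. By Fatou's lemma and the upper bound just proved,
\[
\liminf_n V^n_t\ge\liminf_n\int_0^t\frac{2\,\de u}{V^n_u-U^n_u}
\ge\int_0^t\frac{2\,\de u}{V_u-U_u}=V_t .
\]
Pointwise convergence of monotone functions to a continuous one is locally
uniform.
\end{proof}

\section{The martingale observable}\label{sec:observable}

\subsection{The observable and its convergence}

Consider a lattice domain with Dobrushin boundary conditions and interface
$\gamma$. Smirnov's observable at a corner $e$ is
\[
F(e)=\theta\,\E\big[\mathbf 1_{e\in\gamma}\,\exp(-\tfrac i2W(e))\big].
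\]
Here $W(e)$ is the winding of $\gamma$ from its endpoint back to $e$, and the
unimodular constant $\theta$ is determined by the direction of its last edge. The
value of $F$ at a small square is the sum of its values at two opposite adjacent
corners.

\begin{theorem}[{\cite[Theorem 2.2]{Smi}}]\label{thm:obs}
Suppose that Dobrushin domains of mesh $\delta\to0$ converge in the Carath\'eodory
sense to a simply connected domain with two distinct marked prime ends. Then
$\delta^{-1}F^2\to c_0\Phi'$ locally uniformly. Here $\Phi$ maps the limit domain
onto the strip $\R\times(0,1)$, taking the marked points to its ends, and
$c_0\ne0$ is an absolute constant.
\end{theorem}

Fix $b\in\dyad$ and $\eps>0$, and put $Y^n_t=\min\{X^n_t,1/S^n_t\}$. Fix
$z\in\half$ with $|z|$ much larger than $1/\eps$. By Lemma~\ref{lem:discrete}(b),
the rest of the loop being followed at time $t$ has an observable. Let $F^n_t$ be
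its value at the small square nearest to $\psi_n^{-1}(z)$. We compare it with
\[
M^n_t=\left(\frac{(g^n_t)'(z)\,X^n_t}{(g^n_t(z)-U^n_t)(g^n_t(z)-V^n_t)}\right)^{1/2},
\]
where the root is chosen to be asymptotic to $\sqrt{X^n_t}/z$ at infinity. When
$Y^n_t\ge\eps/2$, the modulus of $M^n_t$ is bounded above and below by positive
constants depending only on $\eps$ and $z$.

\begin{lemma}\label{lem:approx}
There is a constant $c(z)\neq0$ such that, uniformly over all initial lattice
paths with $Y^n_t\ge\eps/2$,
\begin{equation}\label{eq:approx}
\delta_n^{-1/2}F^n_t=\xi\,c(z)M^n_t+o(1),\qquad\xi\in\{-1,1\}.
\end{equation}
If $n$ is large and $Y^n_t>\eps$, then the next step is not a switch and does not
change~$\xi$.
\end{lemma}

\begin{proof}
It suffices to verify \eqref{eq:approx} along a subsequence of any sequence of
such paths. Choose the subsequence so that $(g^n_t)^{-1}$, $U^n_t$ and $V^n_t$
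converge. The slit domains in $\Omega_n$, marked at the preimages of $U^n_t$ and
$V^n_t$, then converge in the Carath\'eodory sense, and the limiting marked points
are distinct. Their strip maps are, up to a fixed choice of sign and an additive
constant,
\[
\frac1\pi\log\frac{g^n_t\circ\psi_n-U^n_t}{g^n_t\circ\psi_n-V^n_t}.
\]
The derivative of this function at $\psi_n^{-1}(z)$ is $(M^n_t)^2$ times a factor
that converges to a nonzero limit depending only on $z$.

Now take the component of the unexplored lattice domain that contains
$\psi_n^{-1}(z)$. Its white boundary runs along the right side of the current
loop, which belongs to the preimage of $[U^n_t,V^n_t]$. Its black boundary runs
along the complementary arc. By Lemma~\ref{lem:slit} it has the same limit as the
slit domain, and Theorem~\ref{thm:obs} gives \eqref{eq:approx}.

Suppose that $Y^n_t>\eps$. By \eqref{eq:step}, the next step is not a switch and
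changes $M^n_t$ by $o(1)$. The observable is a conditional expectation of a
functional of the current loop, so $F^n_t$ is the average of its values after that
step. If there are two possible steps, their probabilities $p$ and $1-p$ are
conditional probabilities for the state of an edge, and are at least $2/5$. Then
\eqref{eq:approx} gives $\xi=p\xi'+(1-p)\xi''+o(1)$ for the three signs, which
forces $\xi'=\xi''=\xi$. If there is only one possible step, $F^n_t$ does not
change.
\end{proof}

\subsection{Two martingales in the limit}

Fix $b_1<\dots<b_j=b$ in $\dyad$. Let $\tau=\tau(b_{j-1},b_j)$ and
$\tau_n=\tau_n(b_{j-1},b_j)$, or $\tau=\tau_n=0$ if $j=1$. Until the end of the
proof of Theorem~\ref{thm:tree}, time is counted from $\tau$ for the limit curve,
and from $\tau_n$ for the discrete one. Let $\G_t$ be generated by
$\gamma^{b_1},\dots,\gamma^{b_{j-1}}$, by $\tau$, and by the whole past of
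$\gamma^b$ at time $t$. For $s\ge0$ let $\zeta_s=\inf\{t\ge s:X_t=0\}$.

\begin{proposition}\label{prop:mart}
For every $s\ge0$, the processes $\sqrt{X_t}$ and $\sqrt{X_t}\,(U_t+V_t)$ are
continuous local martingales on $[s,\zeta_s)$ with respect to $(\G_t)$.
\end{proposition}

\begin{proof}
Define $Y_t$ and $M_t$ from the limit curve in the same way as $Y^n_t$ and
$M^n_t$. Let $\sigma=\inf\{t\ge s:Y_t\le\eps\}$. Let $\sigma_n$ be the first end
of a lattice step after time $s$ at which $Y^n\le\eps$. As $\sigma$ is monotone in
$\eps$, for almost every $\eps$ it is almost surely continuous at $\eps$. For such
$\eps$, Lemmas~\ref{lem:separation} and~\ref{lem:force} give $\sigma_n\to\sigma$
almost surely.

Let $s\le t_1<t_2$. Let $H$ be a bounded continuous function of the data
generating $\G_{t_1}$, and let $H_n$ be the same function of the discrete data.
Round times up to ends of lattice steps, and discard the event $\tau_n=\infty$,
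whose probability tends to zero. By Lemma~\ref{lem:approx}, there is no switch
between $s$ and $\sigma_n$, and $\xi$ is constant there. By
Lemma~\ref{lem:discrete}(b) and (c), $\xi F^n$ is a martingale on this interval,
also conditionally on the earlier branches. Hence \eqref{eq:approx} gives
\[
\E\big[H_n\,(M^n_{t_2\wedge\sigma_n}-M^n_{t_1\wedge\sigma_n})\big]=o(1),
\]
where the increment is read as zero if the process is stopped at once. By bounded
convergence, $\E[H(M_{t_2\wedge\sigma}-M_{t_1\wedge\sigma})]=0$.

This holds for all large $z$. Uniformly up to time $\sigma$, we have
$g_t(z)=z+O(1/|z|)$ and $g_t'(z)=1+O(|z|^{-2})$, so that
\[
zM_t=\sqrt{X_t}\,\Big(1+\frac{U_t+V_t}{2z}+O(|z|^{-2})\Big).
\]
Both coefficients are therefore martingales on $[s,\sigma]$. Finally
$\sigma\uparrow\zeta_s$ as $\eps\downarrow0$.
\end{proof}

\section{Characterization of the scaling limit}\label{sec:characterization}

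\subsection{The law of the tree}

\begin{theorem}\label{thm:tree}
The family $(\gamma^b)_{b\in\dyad}$ is the \textup{SLE}$(\kappa,\kappa-6)$ tree.
\end{theorem}

\begin{proof}
We keep the notation of Proposition~\ref{prop:mart}. By
Lemma~\ref{lem:separation}, $\gamma^{b_j}$ follows $\gamma^{b_{j-1}}$ until it
hits $[b_{j-1},b_j]$. By \eqref{eq:step} and Lemma~\ref{lem:force}, at that moment
$X_0=0$. It remains to show that $X/\sqrt\kappa$ is a Bessel process of dimension
$3/2$ independent of $\G_0$. Indeed, Lemma~\ref{lem:force} then gives
\eqref{eq:sle} for the increments of $U$ and $V$.

\emph{Away from zero.} Write $A=\sqrt X$. On $[s,\zeta_s)$, both $A$ and
$A(U+V)=2AV-A^3$ are local martingales, and $\de V=2\,\de t/X$. By It\^o's
formula, $2A\,\de V-3A\,\de\langle A\rangle=0$. Thus
$\de\langle A\rangle=4\,\de t/(3X)$, and
\begin{equation}\label{eq:local}
\de X=2A\,\de A+\frac{4\,\de t}{3X},\qquad \de\langle X\rangle=\kappa\,\de t
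\qquad\text{on }[s,\zeta_s).
\end{equation}

\emph{Across zero.} Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$. Put
\[
f_\eps(x)=\int_0^x\chi(y/\eps)\,\de y,\qquad
h_\eps(x)=\frac\kappa2f_\eps''(x)+\frac4{3x}f_\eps'(x),
\]
and $J^\eps_t=f_\eps(X_t)-\int_0^th_\eps(X_u)\,\de u$. By \eqref{eq:local},
$J^\eps$ is a local martingale on each $[s,\zeta_s]$, with bracket
$\kappa\int f_\eps'(X_u)^2\,\de u$. It is constant while $X\le\eps$.

Take a partition of $[0,T]$, and on each of its intervals $[s,s']$ keep only the
increments of $J^\eps$ up to $\zeta_s$. The result is a continuous local
martingale. If the partition is fine enough, then $X\le\eps$ throughout every
interval on which $X$ has a zero, and the result equals $J^\eps$. Continuous local
martingales and their brackets pass to locally uniform limits in probability.
Hence $J^\eps$ is a local martingale on $[0,\infty)$, with the bracket above.

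Now let $\eps\to0$. We have $|h_\eps(x)|\le C/x$ and $h_\eps(x)\to4/(3x)$ for
$x>0$. By Lemma~\ref{lem:force}, $\int_0^T\de u/X_u<\infty$, and in particular
$X_u>0$ for almost every $u$. By dominated convergence, $J^\eps$ converges locally
uniformly and its bracket tends to $\kappa t$. L\'evy's theorem gives
\[
X_t=\sqrt\kappa\,\beta_t+\int_0^t\frac{4\,\de u}{3X_u},
\]
where $\beta$ is a $(\G_t)$-Brownian motion, and so is independent of $\G_0$. By
It\^o's formula, $X^2/\kappa$ solves the squared Bessel equation of dimension
$3/2$ driven by $\beta$. This equation has a unique strong solution
\cite[Chapter XI]{RY}, which completes the proof.
\end{proof}

\subsection{Convergence of pieces to excursions}

We return to the original time and fix $b\in\dyad$. Let $Z_n$ consist of $0$,
$\infty$ and the switching times of $\gamma_n^b$. Let
$Z=\{t:X_t=0\}\cup\{\infty\}$.

\begin{proposition}\label{prop:zeros}
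Almost surely, $\rho$ increases strictly over each excursion, and $Z_n\to Z$ in
the Hausdorff metric on the compact interval $[0,\infty]$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:tree}, $\eta$ is an SLE$(\kappa,\kappa-6)$. From a rational
time inside an excursion until the end of that excursion, it is therefore an
SLE$(\kappa)$ aimed at the force point and stopped when it separates that point
from $\infty$ \cite{SW}. For $\kappa>4$ this separation happens before the target
is reached \cite{RS}. So the excursion ends strictly to the right of the force
point, which is the first claim.

By \eqref{eq:step} and Lemma~\ref{lem:force}, all limit points of $Z_n$ lie in
$Z$. Conversely, let an open interval contain a finite point of $Z$. The zero set
of the Bessel process is perfect and nowhere dense, so the interval contains the
time span $[u,v]$ of an excursion. Choose $c\in\dyad$ whose image in $\R$ lies in
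$(\rho_u,\rho_v)$. Then $\tau(c,b)\in[u,v]$, and by Lemma~\ref{lem:separation}
this time is the limit of $\tau_n(c,b)\in Z_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We work along the subsequence of Section~\ref{ssec:limits}. We regard each loop as
a closed curve starting at its smallest contact. Convergence of these curves
implies convergence of the loops, since forgetting the starting point does not
increase distances.

Let $\mathcal C$ be the set of constant curves on $\partial\disc$. By
\eqref{eq:arm}, the loop through the contact nearest to a given boundary point has
diameter tending to zero in probability. Applying this to a finite net of boundary
points shows that $\de_H(\Theta_n,\Theta_n\cup\mathcal C)\to0$ in probability. So
it suffices to consider $\overline\Theta_n=\Theta_n\cup\mathcal C$.

\subsection*{Finitely many branches}
Fix $m$ and put $b_j=\exp(2\pi ij/2^m)$. These points divide the contacts into
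$2^m$ blocks $I_j=(b_{j-1},b_j]$, where the first block includes the root and the
last one does not. Let $\exc_{n,m}$ consist of $\mathcal C$ and, for each
$1\le j<2^m$, of the pieces of $\gamma_n^{b_j}$ that start in $I_j$. These are the
pieces after time $\tau_n(b_{j-1},b_j)$, or all pieces if $j=1$. Define $\exc_m$
in the same way from the excursions of the limit branches.

The branches converge uniformly on $[0,\infty]$, and so by
Lemma~\ref{lem:separation} and Proposition~\ref{prop:zeros} each excursion is a
limit of pieces. Moreover, any limit of pieces is an excursion or a constant curve
on $\partial\disc$. Hence, for each $m$,
\begin{equation}\label{eq:finite}
\exc_{n,m}\to\exc_m\quad\text{almost surely as }n\to\infty .
\end{equation}

\subsection*{Approximation of the loops}
Let $r=7\cdot2^{-m}<\eps/2$, let $n$ be large, and suppose that no link is
$(\eps,r)$-thin. The feet in one block are within $r$ of each other. So every link
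with both ends in $I_j$ stays in $B(b_j,2\eps)$. Consider a loop whose smallest
contact is in $I_j$.
\begin{itemize}
\item If all its contacts are in $I_j$, then the whole loop lies in
$B(b_j,2\eps)$. It is within $2\eps$ of $\mathcal C$.
\item Otherwise $j<2^m$, and by Lemma~\ref{lem:discrete}(a) the loop contributes a
piece to $\exc_{n,m}$.
\end{itemize}
Any piece of $\gamma_n^{b_j}$ in $\exc_{n,m}$ traces its loop up to the largest
contact in $I_j$. The rest of the loop consists of links with both ends in $I_j$,
so the piece and the loop are at distance at most $4\eps+o(1)$. Thus
$\de_H(\overline\Theta_n,\exc_{n,m})\le5\eps$, and Proposition~\ref{prop:thin}
gives
\begin{equation}\label{eq:uniform}
\lim_{m\to\infty}\limsup_{n\to\infty}
\P\big(\de_H(\overline\Theta_n,\exc_{n,m})>5\eps\big)=0
\qquad\text{for every }\eps\in(0,1).
\end{equation}
By \eqref{eq:finite} and \eqref{eq:uniform}, the compact sets $\exc_m$ form a
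Cauchy sequence in probability, and $\overline\Theta_n$ converges in probability
to their limit $\Theta'$.

\subsection*{Identification of the limit}
By Proposition~\ref{prop:zeros}, distinct excursions in $\exc_m$ have distinct
starting points. Each of them is an initial part of the excursion in $\exc_{m+1}$
with the same starting point. The excursions thus form increasing chains, and the
limits of these chains are the loops of Section~\ref{ssec:continuum}.

Choose a sequence of values of $m$ along which $\exc_m\to\Theta'$ almost surely.
The union of these sets $\exc_m$ is relatively compact. So each chain has a
convergent subsequence and, being increasing, converges to an element of
$\Theta'$. This shows that $\Theta\subset\Theta'$.

Conversely, distinct pieces in $\exc_{n,m}$ belong to distinct loops. By Fatou's
lemma and Lemma~\ref{lem:count}, the expected number of excursions in $\exc_m$ of
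diameter greater than $\eps$ is bounded uniformly in $m$. This number is
nondecreasing in $m$, so almost surely only finitely many chains ever exceed
diameter $\eps$. A nonconstant element of $\Theta'$ is therefore a limit of
excursions from one chain, and it belongs to $\Theta$. The constant elements of
$\Theta'$ lie on $\partial\disc$, because every curve in $\exc_m$ starts there.
Hence $\Theta'=\Theta$.

By Theorem~\ref{thm:tree}, the law of $\Theta$ depends neither on the subsequence
nor on the domains and maps. So the whole sequence $\Theta_n$ converges weakly to
it. Finally, let $\mu$ be a conformal automorphism of $\disc$. We used only the
locally uniform convergence of $\phi_n^{-1}$, so the result applies also to
$\mu\circ\phi_n$. It follows that $\mu(\Theta)$ has the same law as $\Theta$.
\qed

\appendix

\section{Slit domains and their lattice versions}

This lemma is used in the proof of Lemma~\ref{lem:approx}.

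\begin{lemma}\label{lem:slit}
Let $w\in D_n'\subset D_n$, where both domains are simply connected and have their
boundaries divided into a white arc and a black arc. Suppose that each boundary
point of $D_n'$ is joined in $D_n$ to the arc of $\partial D_n$ of the same colour
by a path of diameter $o(1)$, uniformly. If the marked domains $D_n$ converge in
the Carath\'eodory sense with respect to $w$, and the limiting marked points are
distinct, then the marked domains $D_n'$ have the same limit.
\end{lemma}

\begin{proof}
Map $D_n$ onto $\disc$, sending $w$ to $0$. By \eqref{eq:beurling}, each boundary
arc of the image of $D_n'$ lies within $o(1)$ of the arc of the circle with the
same colour. In particular these images exhaust $\disc$, so the unmarked domains
have the same limit. Start a Brownian motion from a fixed interior point. With
probability $1-o(1)$ it leaves the image of $D_n'$ within $o(1)$ of the point
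where it leaves $\disc$, and not near the two marked points. The harmonic measures
of the two white arcs therefore have the same limit at every interior point. This
limit determines the marked points.
\end{proof}

\section{The rightmost point of a Loewner chain}

The following lemma, used in Lemma~\ref{lem:force}, is \cite[Lemma 3.3]{MS2}. We
include a proof, which uses the same grid approximation as
\cite[Appendix C]{KS1}.

\begin{lemma}\label{lem:rightmost}
Let $\eta$ be a curve from $0$ in $\overline\half$, parametrized by capacity, with
continuous driving function $U$. Suppose that $\eta\cap\R$ has zero length. Put
$\rho_t=\max(\eta[0,t]\cap\R)$ and $V_t=g_t(\rho_t+)$. Then
\[
V_t=\int_0^t\frac{2\,\de u}{V_u-U_u}\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
For $h>0$, let $y_t$ be the smallest point of $h\Z$ greater than $\rho_t$, and put
$\tilde V_t=g_t(y_t)$. By the Loewner equation, $g_t$ is increasing and
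$1$-Lipschitz on $(\rho_t,\infty)$. Hence $V\le\tilde V\le V+h$.

Between the jumps of $y$, the function $\tilde V$ obeys the Loewner equation. If
$y$ jumps at time $t$, then both $y_{t-}$ and $\rho_t$ are swallowed exactly at
that time. So $\tilde V_{t-}=U_t$, and
$0\le\tilde V_t-U_t\le y_t-\rho_t\le h$. Let $l_h$ be the number of grid intervals
that meet $\eta[0,t]$. There are at most $l_h$ jumps by time $t$, and therefore
\[
0\le\tilde V_t-\int_0^t\frac{2\,\de u}{\tilde V_u-U_u}\le h+h\,l_h .
\]
As $h\to0$, we have $h\,l_h\to0$, because $\eta[0,t]\cap\R$ is a compact set of
zero length. The integral lies between $\int_0^t2\,\de u/(V_u-U_u+h)$ and
$\int_0^t2\,\de u/(V_u-U_u)$, so it tends to the latter by monotone convergence.
\end{proof}

\end{document}
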